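\documentclass[11pt]{amsart}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\rm(\arabic*)}, ref={\rm\arabic*}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\MT}{\mathbf{MT}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
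\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\oT}{\overline{\mathcal{T}}}
\newcommand{\LH}{\mathcal{L}^{\mathrm{H}}}
\newcommand{\KH}{\mathcal{K}^{\mathrm{H}}}
\newcommand{\To}{\longrightarrow}
\newcommand{\plusone}{\stackrel{+1}{\longrightarrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\let\leq\leqslant
\let\geq\geqslant

\title[The structure of the polylogarithm motive]{A short proof of the structure theorem\\ for the polylogarithm motive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dupont and Fres\'an proved that an explicit system of relative cohomology motives over $\PP^1_\ZZ\setminus\{0,1,\infty\}$ is an extension of the twisted symmetric powers of the Kummer motive by the unit motive, and that it realizes to the polylogarithm variation. We give a short proof of both statements. The symmetric powers are identified by filling in the fiber at $z=1$: the total space of the relevant family becomes a power of the pair $(\GG_m,\{1\})$, and the only obstruction to building the isomorphism lies in $\Hom(\QQ(0),\QQ(-1))=0$. The Hodge realization is then determined by Griffiths transversality and the monodromy around~$0$.
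\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The polylogarithm variation}

For $|z|<1$, the polylogarithms $\Li_k(z)=\sum_{m\geq1}z^m/m^k$ satisfy $\Li_1(z)=-\log(1-z)$ and $z\,\Li_k'(z)=\Li_{k-1}(z)$ for $k\geq 2$. With a formal variable $s$, put
\[
\ell=1+\sum_{k\geq1}\Li_k(z)\,s^k\qquad\text{and}\qquad z^s=\sum_{k\geq0}\frac{\log^k(z)}{k!}\,s^k .
\]
Let $\Lambda_n(z)$ be the square matrix whose rows list the coefficients of $1,s,\ldots,s^n$ in the series
\begin{equation}\label{eq:rows}
\ell,\quad (2\pi\ii s)\,z^s,\quad (2\pi\ii s)^2z^s,\quad\ldots,\quad(2\pi\ii s)^nz^s .
\end{equation}

By a \emph{variation} we mean a variation of mixed $\QQ$-Hodge structures on $\CC\setminus\{0,1\}$. We say that it has \emph{period matrix} $P$ in a basis $e_0,\ldots,e_n$ of its holomorphic vector bundle if
\begin{equation}\label{eq:filtrations}
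W_{2k}=W_{2k+1}=\langle e_0,\ldots,e_k\rangle,\qquad F^k=\langle e_k,\ldots,e_n\rangle
\end{equation}
for all $k$, and the rows of $P$, viewed as linear forms, are a multivalued basis of the dual of its $\QQ$-local system. The \emph{polylogarithm variation} $\LH_n$ is the one with period matrix $\Lambda_n(z)$; see \cite{BD,Hain}, and \cite[Section~1.1]{DF} for the cohomological convention used here. Its connection satisfies
\begin{equation}\label{eq:connection}
\nabla e_k=e_{k-1}\otimes\frac{\dd z}{z}\qquad(k\geq2).
\end{equation}
The maps $e_k\mapsto e_k$ turn $\QQ(0)=\LH_0\subset\LH_1\subset\cdots$ into an inductive system $\LH$.

\subsection{The polylogarithm motive}

Let $S=\PP^1_\ZZ\setminus\{0,1,\infty\}$, with coordinate $z$. Inside $X_n=\AA^n_S$, consider the hypersurfaces
\[
A_n=\{zt_1\cdots t_n=1\}\qquad\text{and}\qquad B_n=\bigcup_{k=1}^n\,\{t_k=0\}\cup\{t_k=1\}.
\]
We write $\M(X,Z)$ for the relative cohomology motive of a pair over $S$ (Definition~\ref{def:relative}).

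\begin{definition}[Dupont--Fres\'an]
The \emph{polylogarithm motives} and the \emph{Kummer motive} are
\[
\cL_n=\M(X_n\setminus A_n,\,B_n\setminus A_n)[n]\quad(n\geq 0)\qquad\text{and}\qquad \cK=\M(\GG_{m,S},\{1,1/z\})[1].
\]
\end{definition}

The partial boundary morphisms along $\{t_n=1\}$ and along $\{1/z\}$ (Lemma~\ref{lem:boundary}) give morphisms $\lambda_n\colon\cL_{n-1}\to\cL_n$ and $\iota\colon\QQ_S(0)\to\cK$. Multiplication by $\iota$ gives $\iota_n\colon\Sym^{n-1}(\cK)\to\Sym^n(\cK)$. This defines inductive systems $\cL$ and $\Sym(\cK)$. Our purpose is to give a short proof of the main theorem of \cite{DF}, in the precise form of Theorems~3.3, 3.4 and~3.9 there.

\begin{theorem}[Dupont--Fres\'an]\label{thm:main}
The motives $\cL_n$ lie in the category $\MT(S)$ of mixed Tate motives.
\begin{enumerate}
\item\label{main1} For $n\geq1$ there are exact sequences
\[
0\To\QQ_S(0)\To\cL_n\To\Sym^{n-1}(\cK)(-1)\To0,
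\]
compatible with the identity of $\QQ_S(0)$ and the transition morphisms $\lambda_n$ and $\iota_{n-1}(-1)$. Thus $\cL$ is an extension of $\Sym(\cK)(-1)$ by $\QQ_S(0)$ in $\Ind(\MT(S))$.
\item\label{main2} The Hodge realization of $\cL_n$ is isomorphic to $\LH_n$, compatibly with the transition morphisms. Thus the Hodge realization of $\cL$ is $\LH$.
\end{enumerate}
\end{theorem}

Taking the residue along $A_n$ reduces \eqref{main1} to identifying $\cT_n=\M(A_{n+1},A_{n+1}\cap B_{n+1})[n]$ with $\Sym^n(\cK)$. This reduction is due to Deligne, who conjectured the identification in a letter to Beilinson quoted in \cite[Section~1.2]{DF}. Our proof of it rests on one observation. If the value $z=1$ is allowed, the equation $zt_1\cdots t_{n+1}=1$ merely eliminates $z$, so the total space of the family defining $\cT_n$ is $(\GG_m,\{1\})^{n+1}$. Its motive is pure of weight $2n+2$, whereas the obstruction to extending a morphism $\Sym^{n-1}(\cK)\to\cT_n$ to $\Sym^n(\cK)$ has weight $2n$. So the extension exists, and it is an isomorphism because the monodromy of $\Sym^n(\cK)$ has a single Jordan block.

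Part \eqref{main2} is then deduced from \eqref{main1} and the case $n=1$, with no further geometry.

\subsection{Comparison with previous work}

In \cite[Section~2]{DF}, the isomorphism $\Sym^n(\cK)\simeq\cT_n$ is a composite of three isomorphisms, passing through the alternating parts of two auxiliary systems. It depends on a motivic form of Getzler's spectral sequence for configuration spaces and on the structure of the Arnol'd modules as representations of symmetric groups. Earlier versions, in another language, are due to Levine \cite[Proposition~9.3.3]{LevineTub} and Ayoub \cite[Th\'eor\`eme~3.6.44]{Ayoub}. For these we rely on the account in \cite[Remarks~2.14 and~2.15]{DF}, according to which Ayoub obtains the comparison morphism from a commutative algebra structure on the system $\cT$. In the proof below, the comparison morphism comes from an exact sequence of $\Hom$ groups. No product on $\cT$, group action on a variety, cosimplicial object or spectral sequence is needed, and neither is the compatibility of boundary morphisms with K\"unneth or residue morphisms.

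The Hodge realization is found in \cite[Sections~3.3 and~3.4]{DF} by constructing a de Rham basis from Eulerian polynomials and computing its Gauss--Manin connection, Hodge filtration and periods. We bypass these computations. In exchange, we do not recover the explicit differential forms, which are not part of Theorem~\ref{thm:main}.

Several ideas used here have a history. Letting the endpoint of a path move and taking the cohomology of the total space is familiar from the proof of Beilinson's theorem on unipotent fundamental groups \cite[Section~3]{DG}, and from the geometric description of the logarithm sheaf by Beilinson and Deligne, written up in \cite{HW}. Proposition~\ref{prop:extension} is akin to the universal property of the logarithm sheaf; see \cite{BL} and \cite[Theorem~3.3.2]{HK}. Proposition~\ref{prop:rigidity} is a version of the known rigidity of the polylogarithm \cite{BD,Wildeshaus,HW}, of which we give an elementary proof. None of these results is used as an input.

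\subsection{Overview}

Section~\ref{sec:log} identifies $\cT$ with $\Sym(\cK)$, and Section~\ref{sec:pol} proves Theorem~\ref{thm:main}. Appendix~\ref{sec:appendix} recalls the definition of relative cohomology motives and proves the two standard lemmas about them that we need.

\subsection{Notation and conventions}\label{subsec:conventions}

We take for granted the following foundations.

\subsubsection*{Motivic sheaves}
Schemes are separated and of finite type over $\ZZ$. The categories $\DM(X)$ of motives with rational coefficients carry the six operations \cite{Ayoub,CD}. We use base change, the localization triangles, homotopy invariance, and relative purity: $f^!\simeq f^*(d)[2d]$ for $f$ smooth of relative dimension $d$. These categories are $\QQ$-linear and pseudo-abelian, so symmetric powers exist and commute with pullbacks. One has $\Sym^n(\QQ_X(-1))=\QQ_X(-n)$. Finally,
\begin{equation}\label{eq:vanishing}
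\Hom_{\DM(\ZZ)}(\QQ(0),\QQ(-1))=0,
\end{equation}
since this group is a direct summand of $K_{-2}(\ZZ)_\QQ=0$; see \cite[Section~14.2]{CD}.

\subsubsection*{Mixed Tate motives}
The iterated extensions of the $\QQ_S(k)$ form a full subcategory $\MT(S)$ of $\DM(S)$ which is Tannakian, with simple objects the $\QQ_S(k)$; see \cite{LevineTate} and \cite[Section~1.5]{DF}. It is the heart of a t-structure on the triangulated category it generates. Its short exact sequences are therefore the distinguished triangles with all three vertices in $\MT(S)$.

\subsubsection*{Hodge realization}
Over $\CC$, there is a realization functor from constructible motives to the derived categories of mixed Hodge modules which commutes with the six operations \cite{Tubach}. Smooth mixed Hodge modules are admissible variations \cite[Theorem~3.27]{Saito}. We thus get an exact tensor functor $\rho$ from $\MT(S)$ to variations, with $\rho(\QQ_S(k))=\QQ(k)$. In particular, the rank of $\rho(\cF)$ is the length of $\cF$.

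\section{The logarithmic system}\label{sec:log}

In this section we prove that $\cT\simeq\Sym(\cK)$ (Theorem~\ref{thm:log}). We let $G=\Spec\ZZ[z,z^{-1}]$, with structure morphism $p\colon G\to\Spec\ZZ$. We write $j\colon S\hookrightarrow G$ and $i\colon\{z=1\}\hookrightarrow G$ for the complementary open and closed immersions.

\subsection{The system $\cT$ and its extension across $z=1$}

For $n\geq0$, set
\[
T_n=\{zt_1\cdots t_{n+1}=1\}\subset\AA^{n+1}_G,\qquad Z_n=\bigcup_{k=1}^{n+1}\{t_k=1\}\subset T_n,
\]
and define
\[
\oT_n=\M_G(T_n,Z_n)[n]\in\DM(G),\qquad \cT_n=j^*\oT_n\in\DM(S).
\]
The $t_k$ are invertible on $T_n$, so the restriction of $(T_n,Z_n)$ to $S$ is $(A_{n+1},A_{n+1}\cap B_{n+1})$. Hence $\cT_n$ is the motive considered in the introduction. The coordinate $t_1$ identifies $\cT_1$ with $\cK$.

\begin{lemma}\label{lem:T}\leavevmode
\begin{enumerate}
\item\label{T1} We have $\oT_0\simeq j_!\QQ_S(0)$, and for $n\geq1$ there is a distinguished triangle
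\[
\oT_{n-1}\To\oT_n\To\QQ_G(-n)\plusone .
\]
\item\label{T2} We have $p_*\oT_n\simeq\QQ(-n-1)[-1]$ in $\DM(\ZZ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{T1} The pair $(T_0,Z_0)$ is $(G,\{1\})$. For $n\geq 1$, apply Lemma~\ref{lem:boundary} to $Y=\{t_{n+1}=1\}$ and $Z'=\bigcup_{k\leq n}\{t_k=1\}$. Then $(Y,Y\cap Z')=(T_{n-1},Z_{n-1})$. Eliminating $t_{n+1}$ identifies $(T_n,Z')$ with $(\GG_m,\{1\})^n$ over $G$, whose motive is $\QQ_G(-n)[-n]$ by Lemma~\ref{lem:products}.

\eqref{T2} By definition, $p_*\oT_n=\M_\ZZ(T_n,Z_n)[n]$. Eliminating $z$ identifies $(T_n,Z_n)$ with $(\GG_m,\{1\})^{n+1}$ over $\ZZ$, and Lemma~\ref{lem:products} applies again.
\end{proof}

Restricting \eqref{T1} to $S$ shows that $\cT_n$ lies in $\MT(S)$, with composition factors $\QQ_S(0),\ldots,\QQ_S(-n)$. The $\cT_n$ form an inductive system $\cT$ whose transition morphisms are injective.

\subsection{Symmetric powers of the Kummer motive}\label{subsec:kummer}

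For $n=1$, Lemma~\ref{lem:T} provides a morphism $\varepsilon\colon\oT_1\to\QQ_G(-1)$ such that $j^*\varepsilon$ is a cokernel of the monomorphism $\iota\colon\QQ_S(0)\to\cK$. The sequence
\begin{equation}\label{eq:sym}
0\To\Sym^{n-1}(\cK)\xrightarrow{\ \iota_n\ }\Sym^n(\cK)\xrightarrow{\Sym^n(j^*\varepsilon)}\QQ_S(-n)\To0
\end{equation}
is then exact, as one sees by applying a fiber functor.

Recall the classical Hodge realization of $\M(\GG_{m,S},\{1,u\})[1]$, for $u=1/z$ or $u=1-z$. Its fibers are the groups $\mathrm{H}^1(\CC^\times,\{1,u\})$. The line $W_0$ is spanned by the coboundary of the indicator function of~$u$, and $F^1$ by $\dd t/t$. Pairing with a path from $1$ to $u$ and a loop around $0$ gives the period matrix
\begin{equation}\label{eq:kummer}
\begin{pmatrix}1&\pm\log(u)\\0&2\pi\ii\end{pmatrix}.
\end{equation}
Either sign can be obtained, by negating the first basis vector and the first row.

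So $\KH=\rho(\cK)$ has a basis $x,y$ with period matrix $\left(\begin{smallmatrix}1&\log(z)\\0&2\pi\ii\end{smallmatrix}\right)$. After scaling both vectors by a rational number, $\rho(\iota)$ sends $1$ to $x$. The $\QQ$-local system of $\KH$ has the multivalued basis $x,w$, where
\begin{equation}\label{eq:w}
y=\log(z)\,x+2\pi\ii\,w .
\end{equation}

\begin{lemma}\label{lem:jordan}
A morphism $f\colon\Sym^n(\cK)\to\cF$ in $\MT(S)$ is injective as soon as its restriction to the subobject $\QQ_S(0)=\Sym^0(\cK)$ is.
\end{lemma}

\begin{proof}
A fiber of $\Sym^n(\KH)$ is the space of homogeneous polynomials of degree $n$ in $x$ and $w$. The monodromy around $0$ is the unipotent substitution $x\mapsto x$, $w\mapsto w-x$, whose only invariants are the multiples of $x^n$. Every non-zero stable subspace therefore contains $x^n$. By assumption $\rho(\ker f)$ does not contain $x^n$, so it is zero, and hence so is $\ker f$.
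\end{proof}

\subsection{An extension property}

\begin{proposition}\label{prop:extension}
Let $n\geq1$. Every morphism $\Sym^{n-1}(\cK)\to\cT_n$ extends along $\iota_n$ to a morphism $\Sym^n(\cK)\to\cT_n$.
\end{proposition}

\begin{proof}
Complete $\Sym^n(\varepsilon)$ to a distinguished triangle in $\DM(G)$:
\[
\cF\stackrel{\alpha}{\To}\Sym^n(\oT_1)\xrightarrow{\Sym^n(\varepsilon)}\QQ_G(-n)\plusone .
\]
Since $i^*\oT_0=i^*j_!\QQ_S(0)=0$, the morphism $i^*\varepsilon$ is invertible, and so is its symmetric power. Hence $i^*\cF=0$, that is, $\cF\simeq j_!j^*\cF$. By \eqref{eq:sym}, we may identify $j^*\cF$ with $\Sym^{n-1}(\cK)$ in such a way that $j^*\alpha=\iota_n$. Applying $\Hom(-,\oT_n)$ and the adjunction $(j_!,j^*)$, we get an exact sequence
\[
\Hom\bigl(\Sym^n(\oT_1),\oT_n\bigr)\To\Hom\bigl(\Sym^{n-1}(\cK),\cT_n\bigr)\To\Hom\bigl(\QQ_G(-n),\oT_n[1]\bigr),
\]
whose first map is $g\mapsto j^*g\circ\iota_n$. By the adjunction $(p^*,p_*)$ and Lemma~\ref{lem:T}\eqref{T2}, the last group is
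\[
\Hom_{\DM(\ZZ)}\bigl(\QQ(-n),p_*\oT_n[1]\bigr)\simeq\Hom_{\DM(\ZZ)}\bigl(\QQ(-n),\QQ(-n-1)\bigr),
\]
which vanishes by \eqref{eq:vanishing}. So the first map is surjective.
\end{proof}

\subsection{A characterization of the logarithmic system}

\begin{theorem}\label{thm:log}
Let $\cR=(\cR_0\hookrightarrow\cR_1\hookrightarrow\cdots)$ be a system of monomorphisms in $\MT(S)$ such that each $\cR_n$ is isomorphic to $\cT_n$. Then there are isomorphisms $\phi_n\colon\Sym^n(\cK)\to\cR_n$ commuting with the transition morphisms. In particular, $\Sym(\cK)\simeq\cT$.
\end{theorem}

\begin{proof}
Choose an isomorphism $\phi_0\colon\QQ_S(0)\to\cR_0$. Given the isomorphism $\phi_{n-1}$, Proposition~\ref{prop:extension} extends its composite with $\cR_{n-1}\hookrightarrow\cR_n$ to a morphism $\phi_n\colon\Sym^n(\cK)\to\cR_n$. By Lemma~\ref{lem:jordan}, $\phi_n$ is injective. Its source and target both have length $n+1$, so it is an isomorphism.
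\end{proof}

\begin{remark}
The isomorphisms $\cR_n\simeq\cT_n$ are not required to commute with the transition morphisms. This is why we will not have to compare residue morphisms for different values of $n$.
\end{remark}

\section{The polylogarithm motive}\label{sec:pol}

\subsection{The residue triangle}

\begin{lemma}\label{lem:residue}
Let $n\geq1$, and let $B$ be a union of irreducible components of $B_n$. There is a distinguished triangle in $\DM(S)$:
\[
\M(X_n,B)\To\M(X_n\setminus A_n,B\setminus A_n)\To\M(A_n,A_n\cap B)(-1)[-1]\plusone .
\]
\end{lemma}

\begin{proof}
Let $a$ and $v$ be the inclusions of $A_n$ and of its complement in $X_n$. The projection $r\colon X_n\to\AA^n_\ZZ$ forgetting $z$ is smooth of relative dimension $1$, and $ra$ is an open immersion, with image $\{t_1\cdots t_n\neq0,1\}$. The equations of $B$ do not involve $z$, so the object $\cF=\QQ_{X_n,B}$ of Definition~\ref{def:relative} is of the form $r^*\cF_0$. Relative purity gives
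\[
a^!\cF\simeq(ra)^!\cF_0(-1)[-2]\simeq(ra)^*\cF_0(-1)[-2]\simeq a^*\cF(-1)[-2].
\]
Now push the localization triangle $\cF\to v_*v^*\cF\to a_*a^!\cF[1]\stackrel{+1}{\to}$ forward to $S$.
\end{proof}

\subsection{The structure of the polylogarithm motive}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{main1}]
Since $A_0$ and $B_0$ are empty, $\cL_0=\QQ_S(0)$. Let $n\geq1$. We apply Lemma~\ref{lem:residue} twice, computing the outer terms with Lemma~\ref{lem:products}.

First take $B=B_n$. As $(X_n,B_n)=(\AA^1,\{0,1\})^n$ over $S$, we have $\M(X_n,B_n)[n]\simeq\QQ_S(0)$. Hence $\cL_n$ lies in $\MT(S)$ and there is an exact sequence
\begin{equation}\label{eq:residue}
0\To\QQ_S(0)\To\cL_n\To\cT_{n-1}(-1)\To0 .
\end{equation}
Next, let $B$ be the union of all the components except $\{t_n=1\}$. The pair $(X_n,B)$ has a factor $(\AA^1,\{0\})$, so $\M(X_n,B)=0$. Eliminating $t_n$ gives $(A_n,A_n\cap B)\simeq(\GG_m,\{1\})^{n-1}$ over $S$. Thus $\M(X_n\setminus A_n,B\setminus A_n)[n]\simeq\QQ_S(-n)$, and Lemma~\ref{lem:boundary} yields an exact sequence
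\[
0\To\cL_{n-1}\stackrel{\lambda_n}{\To}\cL_n\To\QQ_S(-n)\To0 .
\]

In particular, $\cL_0$ is a subobject of $\cL_n$. It maps to zero in $\cT_{n-1}(-1)$, which has no composition factor $\QQ_S(0)$, so it is the subobject appearing in \eqref{eq:residue}. The motives $\cR_n=(\cL_{n+1}/\cL_0)(1)$ therefore satisfy the assumptions of Theorem~\ref{thm:log}. We obtain isomorphisms
\begin{equation}\label{eq:quotient}
\cL_n/\cL_0\simeq\Sym^{n-1}(\cK)(-1)
\end{equation}
which commute with the transition morphisms, as required.
\end{proof}

\subsection{Rigidity of the polylogarithm variation}

\begin{proposition}\label{prop:rigidity}
Let $\QQ(0)=V_0\subset V_1\subset\cdots$ be an inductive system of variations. Assume that $V_1\simeq\LH_1$, and that there are isomorphisms $V_n/V_0\simeq\LH_n/\LH_0$ compatible with the inclusions. Then there are isomorphisms $V_n\simeq\LH_n$ compatible with the inclusions.
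\end{proposition}

\begin{proof}
\emph{A basis.} We have $F^1V_0=0$, and $F^1(V_n/V_0)$ is all of $V_n/V_0$. By strictness, $F^1V_n\to V_n/V_0$ is an isomorphism of holomorphic bundles. For $k\geq1$, the section $e_k$ of the quotient thus has a unique lift to $F^1V_n$. It is independent of $n\geq k$, and we call it $e_k$ again. An isomorphism $\LH_1\to V_1$ respects $F^1$ and acts by a rational scalar on the quotient $\QQ(-1)$, so we may rescale it to send $e_1$ to~$e_1$. We use it to define the generator $e_0$ of $V_0$.

In the basis $e_0,\ldots,e_n$, the filtrations of $V_n$ are given by \eqref{eq:filtrations}. Moreover, \eqref{eq:connection} holds in $V_n$: it holds modulo $V_0$, and by Griffiths transversality both sides lie in $F^1V_n\otimes\Omega^1$ when $k\geq2$.

\emph{The rational structure.} We work on the disk $D=\{|z-\tfrac12|<\tfrac12\}$, with the principal branch of $\log(z)$. To each $\QQ$-linear form $\gamma$ on the union of the (constant) $\QQ$-local systems of the $V_n$ over $D$, attach the series $\sum_{k\geq0}\gamma(e_k)s^k$. These series form a $\QQ$-vector space $\Pi\subset\mathcal{O}(D)[[s]]$, stable under analytic continuation along loops. Those without constant term come from the quotients $V_n/V_0$. By \eqref{eq:rows}, they are exactly the series
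\begin{equation}\label{eq:known}
q(2\pi\ii s)\,z^s,\qquad q\in s\,\QQ[[s]].
\end{equation}

We claim that $\ell\in\Pi$. The first row of $\Lambda_1(z)$ is a rational linear form on $V_1$. Extending it to the union of the $V_n$, we get a series $f\in\Pi$ with $f\equiv\ell \bmod s^2$. By \eqref{eq:connection}, its coefficients satisfy $zf_k'=f_{k-1}$ for $k\geq2$, as do those of $\ell$. Hence $z\,\partial_z(f-\ell)=s\,(f-\ell)$, and so
\[
f=\ell+c(s)\,z^s\qquad\text{for some } c(s)\in s^2\,\CC[[s]].
\]
Continue $f$ once around the circle $|z|=\tfrac12$. The coefficients of $\ell$ are holomorphic in the unit disk, so $f$ changes by
\[
c(s)\,(e^{2\pi\ii s}-1)\,z^s .
\]
This is an element of $\Pi$ without constant term, so $c(s)(e^{2\pi\ii s}-1)$ lies in the ring $\QQ[[2\pi\ii s]]$. But $e^{2\pi\ii s}-1$ is $2\pi\ii s$ times a unit of that ring. Therefore $c(s)\in\QQ[[2\pi\ii s]]$, the series $c(s)z^s$ is of the form \eqref{eq:known}, and $\ell=f-c(s)z^s$ belongs to $\Pi$.

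Thus all the series \eqref{eq:rows} lie in $\Pi$. The $n+1$ linearly independent rows of $\Lambda_n(z)$ are then a basis of the dual $\QQ$-local system of $V_n$ over $D$, and everywhere by analytic continuation. So $V_n$ has period matrix $\Lambda_n(z)$, and the maps $e_k\mapsto e_k$ are the desired isomorphisms.
\end{proof}

\begin{remark}
The argument needs the whole inductive system. The rationality of the coefficient of $(2\pi\ii s)^n$ in $c(s)$ is read off from the monodromy of $V_{n+1}$.
\end{remark}

\subsection{Hodge realization}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{main2}]
We check the two assumptions of Proposition~\ref{prop:rigidity} for $V_n=\rho(\cL_n)$. The coordinate $t=1-zt_1$ identifies $\cL_1$ with $\M(\GG_{m,S},\{1,1-z\})[1]$. Hence $V_1\simeq\LH_1$ by \eqref{eq:kummer}.

By \eqref{eq:quotient}, we have $V_n/V_0\simeq\Sym^{n-1}(\KH)(-1)$, and the transition morphisms are multiplication by~$x$. For $1\leq k\leq n$, the binomial formula and \eqref{eq:w} give
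\[
\frac{x^{n-k}y^{k-1}}{(k-1)!}=\sum_{m=1}^{k}(2\pi\ii)^{m-1}\frac{\log^{k-m}(z)}{(k-m)!}\cdot\frac{x^{n-m}w^{m-1}}{(m-1)!}.
\]
The vectors $x^{n-m}w^{m-1}/(m-1)!$ are a basis of the $\QQ$-local system of $\Sym^{n-1}(\KH)$. After the Tate twist, the left-hand side spans $F^k\cap W_{2k}$, and its coordinates are multiplied by $2\pi\ii$. The $m$th coordinate becomes the coefficient of $s^k$ in $(2\pi\ii s)^mz^s$. Sending the left-hand side to $e_k$ therefore defines isomorphisms $V_n/V_0\simeq\LH_n/\LH_0$, and they are compatible with the inclusions.
\end{proof}

\appendix

\section{Relative cohomology motives}\label{sec:appendix}

The material in this appendix is standard; compare \cite[Appendix~A]{DF}. We include proofs because we use it over the three bases $S$, $G$ and $\Spec\ZZ$. A \emph{pair} $(X,Z)$ over a scheme $\Sigma$ consists of a morphism $p_X\colon X\to\Sigma$ and a closed subscheme $Z\subset X$.

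\subsection{Partial boundary morphisms}

\begin{definition}\label{def:relative}
Let $\QQ_{X,Z}\in\DM(X)$ be the extension by zero of $\QQ_{X\setminus Z}(0)$. The \emph{relative cohomology motive} of $(X,Z)$ is
\[
\M_\Sigma(X,Z)=(p_X)_*\QQ_{X,Z}\in\DM(\Sigma).
\]
We omit the subscript when $\Sigma=S$.
\end{definition}

By base change, $f^*\QQ_{X,Z}\simeq\QQ_{X',f^{-1}(Z)}$ for every $f\colon X'\to X$, and $\M_\Sigma$ commutes with restriction to open subschemes of $\Sigma$.

\begin{lemma}\label{lem:boundary}
For closed subschemes $Y$ and $Z'$ of $X$, there is a distinguished triangle
\[
\M_\Sigma(Y,Y\cap Z')[-1]\To\M_\Sigma(X,Y\cup Z')\To\M_\Sigma(X,Z')\plusone .
\]
Its first arrow is called the \emph{partial boundary morphism} along $Y$.
\end{lemma}

\begin{proof}
Evaluate the localization triangle for the closed immersion $i_Y\colon Y\hookrightarrow X$ at $\QQ_{X,Z'}$. This gives $\QQ_{X,Y\cup Z'}\to\QQ_{X,Z'}\to(i_Y)_*\QQ_{Y,Y\cap Z'}\stackrel{+1}{\to}$. Apply $(p_X)_*$ and rotate.
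\end{proof}

\subsection{Products}

For a pair $(C,E)$ over $\ZZ$, set $(X,Z)\times(C,E)=(X\times C,\,(Z\times C)\cup(X\times E))$.

\begin{lemma}\label{lem:products}
For every pair $(X,Z)$ over $\Sigma$, we have
\begin{align*}
\M_\Sigma\bigl((X,Z)\times(\AA^1,\{0\})\bigr)&=0,\\
\M_\Sigma\bigl((X,Z)\times(\GG_m,\{1\})\bigr)&\simeq\M_\Sigma(X,Z)(-1)[-1],\\
\M_\Sigma\bigl((X,Z)\times(\AA^1,\{0,1\})\bigr)&\simeq\M_\Sigma(X,Z)[-1].
\end{align*}
\end{lemma}

\begin{proof}
Let $\cF=\QQ_{X,Z}$, let $(C,\{c\})$ be $(\AA^1,\{0\})$ or $(\GG_m,\{1\})$, and let $q\colon X\times C\to X$ be the projection. By localization, the motive of $(X,Z)\times(C,\{c\})$ is the direct image under $p_X$ of the fiber of the morphism $q_*q^*\cF\to\cF$ given by restriction to $X\times\{c\}$. This morphism is a retraction of the unit $\cF\to q_*q^*\cF$, so its fiber is isomorphic to the cone of the unit.

For $C=\AA^1$, this cone vanishes by homotopy invariance. For $C=\GG_m$, let $\sigma$ be the zero section of $\bar q\colon X\times\AA^1\to X$. Localization along $\sigma$ and homotopy invariance identify the cone with $\sigma^!\bar q^*\cF[1]$. By relative purity, this is $\sigma^!\bar q^!\cF(-1)[-1]=\cF(-1)[-1]$. This proves the first two formulas. The third follows from the first and Lemma~\ref{lem:boundary}, with $Y=X\times\{1\}$.
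\end{proof}

\end{document}
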